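\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\epsilon}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title{Euclidean Spanners with Few Hops:\\ A Short Proof of the Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a result of Arya et al.~\cite{ADMSS95}, $O(n\alpha_k(n))$ edges suffice for a $(1+\eps)$-spanner with hop-diameter $k$ on $n$ points in $\mathbb R^d$, for fixed $\eps>0$ and $d$. Here $\alpha_k$ is an inverse Ackermann-style function, with $\alpha_2(n)=\ceil{\log n}$, $\alpha_3(n)=\ceil{\log\log n}$ and $\alpha_4(n)=\log^* n$. Le, Milenkovi\'c and Solomon~\cite{LMS22} proved that the uniform line metric requires $\Omega(n\alpha_k(n)/2^{6\floor{k/2}})$ edges. They later removed the exponential factor by constructing concave versions of the functions $\alpha_k$~\cite{LMS23}.

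We prove the optimal bound $\Omega(n\alpha_k(n))$, for all $k\ge2$ at once, in about a page. We group the edges by length instead of position and apply the pigeonhole principle, so there is no recurrence to solve. For arbitrary stretch $t\ge1$, the same proof gives $\Omega(n\alpha_k(n)/\log(2t))$ edges.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in $\mathbb R^d$, and let $H$ be a graph on $S$ in which the \emph{length} of an edge is the distance between its endpoints. For $t\ge1$, the graph $H$ is a \emph{$t$-spanner with hop-diameter $k$} if every two points $x,y\in S$ are joined by a path that has at most $k$ edges (\emph{hops}) and total length at most $t\|x-y\|$. The number $t$ is the \emph{stretch}. A \emph{Steiner} spanner may have extra vertices, which the paths between points of $S$ are free to use. Our subject is the smallest number of edges that a given hop-diameter allows. For background and applications, see the monograph~\cite{NS07}.

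\subsection{Known upper bounds}
Spanners with few hops were first built for paths and trees, with stretch $1$, in connection with range queries~\cite{Yao82,Chaz87,AS87}. Every $n$-point tree metric has a $1$-spanner with hop-diameter $k$ and $O(n\alpha_k(n))$ edges~\cite{BTS94,Sol13}; the functions $\alpha_k$ are defined in Section~\ref{sec:ackermann}. Arya et al.~\cite{ADMSS95} approximated Euclidean distances by a constant number of trees. This carries the bound over to $(1+\eps)$-spanners in $\mathbb R^d$, for fixed $\eps>0$ and $d$.

\subsection{Known lower bounds}
The standard hard instance is the \emph{uniform line metric} $U(n)=\{1,\dots,n\}\subset\mathbb R$. Following Yao~\cite{Yao82}, Alon and Schieber~\cite{AS87} showed that it requires $\Omega(n\alpha_k(n))$ edges when the stretch is $1$. Chan and Gupta~\cite{CG06} obtained a weaker tradeoff for stretch $1+\eps$, on a different line metric.

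The main theorem of Le, Milenkovi\'c and Solomon~\cite[Theorem~1.1]{LMS22} is the lower bound $\Omega(n\alpha_k(n)/2^{6\floor{k/2}})$ for $U(n)$, for all $k\ge2$ and $\eps\in[0,1/2]$. Their proof treats $k=2$ and $k=3$ separately, and continues by double induction on $k$ and $n$. The subproblems are no longer uniform, so the induction runs over dense subsets of perturbed line metrics, with a modified notion of hop-diameter. Each recurrence is analyzed a second time to account for the missing points.

In~\cite{LMS23}, the same authors reached the optimal bound $\Omega(n\alpha_k(n))$ for every $k$. To analyze their recurrences without loss, they construct concave versions of the inverse Ackermann functions. That work also covers further instances, such as random point sets, which we do not consider.

\subsection{Our contribution}
We give a short and self-contained proof of the following theorem.

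\begin{theorem}\label{thm:main}
Let $n\ge1$ and $k\ge2$ be integers, and let $t\ge1$. Every $t$-spanner with hop-diameter $k$ for $U(n)$, even one with Steiner vertices on the line, has at least
\[
\frac{n\,\alpha_k(n)}{69\,(\ceil{\log t}+8)}
\]
edges. In particular, for $t=1+\eps$ with $\eps\in[0,1/2]$, it has at least $n\alpha_k(n)/621$ edges.
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of~\cite{LMS22}, without the factor $2^{6\floor{k/2}}$. For fixed stretch the bound is that of~\cite{LMS23}, and what is new is the proof. It works with one graph on one point set throughout. It needs no separation property, no recurrence and no concavity, and all it uses about the Ackermann functions, besides their definition, is that they at least double at each step.

For large stretch we lose a factor of $O(\log t)$, where~\cite{LMS22} lose $O(t)$. For $k=2$ this loss is necessary (Remark~\ref{rem:stretch}). In Appendix~\ref{sec:subspaces} we also deduce the more general statement that~\cite{LMS22} use as their induction hypothesis.

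\subsection{Proof overview}
The recursive proofs cut the line into blocks and count the edges inside each block. They must then cope with paths that leave their block. We cut the range of \emph{edge lengths} instead, into $\Omega(\alpha_k(n))$ disjoint intervals called \emph{windows}, and show that each window contains the lengths of $\Omega(n)$ edges. No edge can be counted twice.

Suppose that a window $(a,b]$ has $m\ll n$ edges, and consider paths whose hops have length at most $b$. Most points touch none of these $m$ edges, so their first hop has length at most $a$. Now split the window into about $a$ smaller ones. The sparsest of them, $(a',b']$, has at most about $m/a$ edges, so only $O(m)$ points are \emph{within distance $a$} of their endpoints. From any of the remaining points, a second hop of length at most $b'$ must in fact have length at most $a'$. After $\floor{k/2}$ rounds we reach a scale at which most points cannot get far in $\floor{k/2}$ hops. If $k$ is even, two such points cannot be connected at that scale. If $k$ is odd, one hop is left, and a direct count shows that it needs $\Omega(n)$ edges.

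Two of the ideas here have earlier sources. Setting aside the points that touch a long edge, so that the other points waste their first and last hops, is the argument with global and non-global points from~\cite{AS87,LMS22}. Looking for a sparse range among ranges with Ackermann-type growth is familiar from lower bounds for superconcentrators and bounded-depth circuits~\cite{DDPW83,Pud94,RS03}, where one considers ranges of vertex degrees.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$. Throughout, $H$ is a finite graph whose vertices are real numbers and include $U(n)$. For an interval $W$, we write $m(W)$ for the number of edges of $H$ whose length lies in $W$.

\subsection{Ackermann functions}\label{sec:ackermann}
We use the same functions as~\cite{NS07,LMS22}. There, $F_{2i}(j)$ is written $A(i,j)$ and $F_{2i+1}(j)$ is written $B(i,j)$.

\begin{definition}
For integers $j\ge0$, let $F_0(j)\coloneqq 2j$ and $F_1(j)\coloneqq j^2$. For $k\ge2$, let $F_k(0)$ be $1$ if $k$ is even and $2$ if $k$ is odd, and let
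\[
F_k(j+1)\coloneqq F_{k-2}(F_k(j)).
\]
The inverse of $F_k$ is $\alpha_k(n)\coloneqq\min\{j\ge0 : F_k(j)\ge n\}$.
\end{definition}

\begin{lemma}\label{lemma:double}
For all $k\ge2$ and $j\ge0$, we have $F_k(j+1)\ge2F_k(j)$, and hence $F_k(j)\ge2^j\ge2j$.
\end{lemma}
\begin{proof}
We have $F_2(j+1)=2F_2(j)$, and $F_3(j+1)=F_3(j)^2$ with $F_3(j)\ge2$. For $k\ge4$, the lemma for $k-2$ gives $F_k(j+1)=F_{k-2}(F_k(j))\ge2F_k(j)$.
\end{proof}

\subsection{Windows}
Fix $t\ge1$ and set $c\coloneqq\ceil{\log t}+8$. Then $2^{c-1}\ge128t$ and $2^{c-1}\ge2c+1$.

\begin{definition}[Window]
For $k\ge2$, a \emph{$k$-window} is an interval $(F_k(j),F_k(j+c)]$, where $j\ge0$ is an integer.
\end{definition}

\begin{lemma}\label{lemma:window}
Let $(a,b]$ be a $k$-window. If $k=2$ then $b\ge128ta$, and if $k=3$ then $b\ge128ta^2$. If $k\ge4$, then $(a,b]$ contains $2a$ disjoint $(k-2)$-windows whose left endpoints are at least $2a$.
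\end{lemma}
\begin{proof}
Let $a=F_k(j)$. By Lemma~\ref{lemma:double}, $b\ge2^{c-1}F_k(j+1)\ge128t\,F_{k-2}(a)$, which settles $k=2$ and $k=3$. For $k\ge4$, the same lemma gives
\[
F_{k-2}(a)\ge2a\qquad\text{and}\qquad b=F_{k-2}(F_k(j+c-1))\ge F_{k-2}(2^{c-1}a)\ge F_{k-2}(a+2ac).
\]
So the numbers $F_{k-2}(a+ic)$, for $0\le i\le2a$, delimit the required windows.
\end{proof}

\section{Warm-up: lower bounds for hop-diameters 2 and 4}
This section illustrates the method with explicit intervals, and nothing later depends on it. Here $H$ is a $2$-spanner for $U(n)$ and $a$ is a positive integer.

\subsection{Hop-diameter 2}
Suppose that $6a\le n$. The path from $x$ to $x+3a$ has an edge with length in $(a,6a]$, and this edge touches $x$ or $x+3a$. There are at least $n/2$ such pairs, and an edge touches at most four of them. Hence $m((a,6a])\ge n/8$. Summing over $a=1,6,36,\dots$ gives $\Omega(n\log n)$ edges.

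\subsection{Hop-diameter 4}
Suppose that $a10^a\le n$, and let $W=(a,a10^a]$ and $m=m(W)$. The interval $W$ splits into $a$ intervals of the form $W'=(a',10a']$. Choose one with $m(W')\le m/a$. Mark the endpoints of the edges with length in $W$, and the points of $U(n)$ within distance $a$ of an endpoint of an edge with length in $W'$. At most $2m+2(2a+1)m/a\le8m$ points are marked.

The path from $x$ to $x+5a'$ has no edge longer than $10a'$. If $x$ is unmarked, then the first edge has length at most $a$, and therefore the second has length at most $a'$. The same holds at the other end. Since $2(a+a')<5a'$, one of the two ends must be marked. There are at least $n/2$ such pairs, so $16m\ge n/2$. Iterating $a\mapsto a10^a$ gives $\Omega(n\log^*n)$ edges.

\section{Lower bound for every hop-diameter}\label{sec:lbk}
We use the stretch only to bound the lengths of single edges. Call a pair $(x,x+D)$ of points of $U(n)$ \emph{served} if $H$ joins them by a path of at most $k$ edges, each of length at most $tD$. A $t$-spanner with hop-diameter $k$ serves all $n-D$ pairs at distance $D$, so it satisfies the hypothesis of the next theorem.

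\begin{theorem}\label{thm:k}
Let $k\ge2$. Suppose that for every positive integer $D\le n/6$, at least $n/3$ pairs $(x,x+D)$ are served. Then $m(W)\ge n/63$ for every $k$-window $W\subseteq[1,n]$.
\end{theorem}

\begin{proof}
Let $h\coloneqq\floor{k/2}$.

\paragraph*{Choosing nested windows.}
We define windows $W=W_1\supseteq\dots\supseteq W_h$, and write $W_i=(a_i,b_i]$ and $m_i=m(W_i)$. For $i<h$, let $W_{i+1}$ be the one with the fewest edges among the $2a_i$ windows that Lemma~\ref{lemma:window} provides inside $W_i$. Thus $W_i$ is a $(k-2i+2)$-window, and
\begin{equation}\label{e:nested}
a_{i+1}\ge2a_i,\qquad m_{i+1}\le\frac{m_i}{2a_i}\le\frac{m_i}{2}.
\end{equation}
Let $r_0\coloneqq0$ and $r_i\coloneqq a_1+\dots+a_i$. By~\eqref{e:nested}, $r_i\le2a_i-1$ for $1\le i\le h$.

\paragraph*{Marking points.}
Mark a point of $U(n)$ if, for some $1\le i\le h$, it is within distance $r_{i-1}$ of an endpoint of an edge with length in $W_i$. By~\eqref{e:nested}, the number of marked points is at most
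\begin{equation}\label{e:marked}
\sum_{i=1}^h2m_i(2r_{i-1}+1)~\le~2m_1+\sum_{i=2}^h8a_{i-1}m_i~\le~2m_1+4\sum_{i=2}^hm_{i-1}~\le~10m_1.
\end{equation}

\begin{claim}\label{claim:near}
If a path starts at an unmarked point $x\in U(n)$ and has $i\le h$ edges, each of length at most $b_h$, then it ends within distance $r_i<2a_h$ of $x$.
\end{claim}
This is clear for $i=0$. For $i\ge1$, the $i$th edge starts within distance $r_{i-1}$ of $x$, by induction. As $x$ is unmarked, the length of this edge is not in $(a_i,b_i]$. It is at most $b_h\le b_i$, so it is at most $a_i$. The claim follows, since $r_{i-1}+a_i=r_i$.

\paragraph*{Counting pairs.}
Write $(a,b]$ for $W_h$. Call a pair $(x,x+D)$ \emph{good} if $D\le b/(6t)$, the pair is served, and both of its points are unmarked. A point lies in at most two pairs at distance $D$, and $b/(6t)\le n/6$. So by~\eqref{e:marked}, for every positive integer $D\le b/(6t)$ there are at least $n/3-20m_1$ good pairs at distance $D$.

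The path that serves a good pair has no edge longer than $tD\le b$, so Claim~\ref{claim:near} applies from both of its ends. If the path has at most $2h$ edges, then one of its vertices is within $h$ hops of both ends, and hence $D<4a$.

\emph{Suppose that $k=2h$.} Then $W_h$ is a $2$-window, and $4a\le b/(6t)$ by Lemma~\ref{lemma:window}. We have just seen that there is no good pair at distance $4a$. Hence $n/3-20m_1\le0$.

\emph{Suppose that $k=2h+1$.} Then $W_h$ is a $3$-window. By Lemma~\ref{lemma:window}, the $16a^2$ integers $D$ with $5a\le D<5a+16a^2$ all satisfy $D\le21a^2\le b/(6t)$. The path of a good pair $(x,y)$ at such a distance has exactly $2h+1$ edges. By Claim~\ref{claim:near}, its middle edge $(u,v)$ satisfies $|u-x|<2a$ and $|v-y|<2a$. Therefore $a<v-u\le b$, and this is one of the $m_1$ edges with length in $W$. Given an edge with endpoints $u<v$, there are at most $4a$ choices for $x$ and at most $4a$ for $y$. Hence
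\[
16a^2\left(\frac n3-20m_1\right)\le(4a)^2m_1.
\]

In both cases $21m_1\ge n/3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\alpha_k(n)\ge1$, and so $n\ge2$. Let $m$ be the number of edges of the spanner, and let $q\coloneqq\floor{(\alpha_k(n)-1)/c}$. Since $F_k(qc)<n$, the numbers $F_k(0),F_k(c),\dots,F_k(qc)$ delimit $q$ disjoint $k$-windows in $[1,n]$. Theorem~\ref{thm:k} gives $63m\ge qn$. Also $6m\ge n$, because no point of $U(n)$ is isolated. Adding the two inequalities, we get $69m\ge(q+1)n\ge n\alpha_k(n)/c$.
\end{proof}

\begin{remark}\label{rem:stretch}
For $k=2$, the usual construction with hubs shows that the factor $\log t$ is needed. Let $2\le\tau\le n$ be an integer. For each $1\le i\le\ceil{\log_\tau n}$, join every point of $U(n)$ to the at most four points $z\equiv1\pmod{\tau^i}$ of $U(n)$ at distance less than $2\tau^i$ from it. This takes $O(n\log n/\log\tau)$ edges. If $\tau^{i-1}\le y-x<\tau^i$, then the largest such $z\le x$ gives a path from $x$ to $y$ with at most two hops and length at most $2(x-z)+(y-x)\le(2\tau+1)(y-x)$.
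\end{remark}

\appendix
\section{Subspaces of sparse line metrics}\label{sec:subspaces}
The induction in~\cite{LMS22} establishes a more general statement (Theorem~4.1 there), in the following setting. An interval of integers is divided into $n$ consecutive \emph{blocks} of $s$ integers each, and a set $X$ contains at most one point of each block and no other points. An edge is \emph{global} if its endpoints lie in two different blocks. For $n\ge1000$ and $|X|\ge(1-2^{-(k+4)})n$, they obtain $n\alpha_k(n)/2^{6\floor{k/2}+4}$ global edges. Contracting the blocks gives a stronger bound for every $k\ge2$.

\begin{corollary}
Let $n\ge6$, $k\ge2$ and $|X|\ge63n/64$. Let $G$ be a graph on integer points in which every two points of $X$ are joined by a path with stretch at most $3/2$ and at most $k$ global edges. Then $G$ has at least $n\alpha_k(n)/690$ global edges.
\end{corollary}
\begin{proof}
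Number the blocks $1,\dots,n$. Let $H$ be the graph on $U(n)$ in which two points are adjacent if a global edge joins the corresponding blocks. It suffices to bound the number $m$ of edges of $H$.

Fix a positive integer $D\le n/6$. For at least $n-3D-2n/64\ge n/3$ indices $x$ with $D<x\le n-2D$, blocks $x$ and $x+D$ contain points $p$ and $p'$ of $X$, respectively. We have $p'-p<2Ds$. The path between $p$ and $p'$ goes at most $(p'-p)/4<Ds$ beyond $[p,p']$, so each of its vertices lies in a block. Its edges are shorter than $3Ds$, so they join blocks whose numbers differ by at most $3D$. Its global edges thus give a walk in $H$ from $x$ to $x+D$ with at most $k$ edges, each of length at most $3D$.

Hence $H$ satisfies the hypothesis of Theorem~\ref{thm:k} with $t=3$, for which $c=10$. The case $D=1$ shows that at least $n/3$ points are not isolated, so $6m\ge n$. The computation in the proof of Theorem~\ref{thm:main} now gives $69m\ge n\alpha_k(n)/10$.
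\end{proof}

\end{document}
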